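\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ppi}{\mathbb{P}_{\pi}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}

\title{A necessary and sufficient condition for the consistency\\
of Markov chain quasi-Monte Carlo with smooth updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smooth Markov chain samplers on a cube or a torus remain
correct when their random inputs are replaced by an arbitrary completely
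uniformly distributed sequence. Under non-degeneracy assumptions, the empirical
law of the path always converges to the stationary law if and only if the
Lipschitz constants of the iterated updates do not grow exponentially. We also
show that a positive Lyapunov exponent always destroys the consistency of
ordinary averages. We then apply these results to the Gibbs sampler and to the
Langevin algorithm. In particular, we give an explicit, rapidly mixing Gibbs
sampler for which one completely uniformly distributed sequence produces a
wrong limit from every starting point.

\medskip\noindent
\emph{Keywords:} completely uniformly distributed sequence; Gibbs sampler;
Lyapunov exponent; quasi-Monte Carlo; random dynamical system; stationary
process.
\end{abstract}

\section{Introduction}

\subsection{Objectives and motivations}

This paper is concerned with a Markov chain which is simulated by a recursion
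\begin{equation}\label{rec}
x_k=\varphi(x_{k-1},u_k),\qquad u_k\in\U:=[0,1]^s,
\end{equation}
and which is ergodic, with invariant distribution $\pi$, when the inputs $u_k$
are independent and uniform. In Markov chain quasi-Monte Carlo, one uses instead
a sequence $\bu=(u_k)_{k\ge1}$ which is \emph{completely uniformly distributed}
(CUD): for every $q\ge1$, the blocks $(u_{k+1},\dots,u_{k+q})$, $k\ge0$, are
equidistributed in $\U^q$.\footnote{Equivalently, the scalar sequence obtained
by listing the coordinates of $u_1,u_2,\dots$ is CUD (see
\cite[Section~2.3]{CDO}).} This property is also the usual idealization of a
pseudo-random generator.

The basic question about the method is to know for which update functions
$\varphi$ the substitution is legitimate. On continuous state spaces, the known
conditions require that two copies of (\ref{rec}) with the same inputs merge or
approach each other. They are only sufficient and, to our knowledge, no
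characterization has been given. Our purpose is to provide one for smooth
updates on a compact state space.

\subsection{Background and description of the problem}

For finite chains, consistency was established by Chentsov \cite{Chentsov} when
the transitions are sampled by inversion, and by Owen and Tribble \cite{OT} for
the Metropolis algorithm. Chen, Dick and Owen \cite{CDO} obtained the first
results on continuous state spaces. They prove consistency for every CUD
sequence and every starting point under either of two conditions: the existence
of a coupling region, or a contraction property of the kind used for iterated
random functions (Diaconis and Freedman \cite{DF}). Dick, Rudolf and Zhu
\cite{DRZ} showed that a uniformly ergodic chain admits \emph{some} good
deterministic inputs. Error bounds for the Langevin algorithm were obtained by
Liu \cite{Liu} under convexity assumptions. We refer to Owen
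\cite[Section~9.2]{Owen} for a recent account.

Let $E$ be the cube $[0,1]^d$ or the torus $\R^d/\mathbb{Z}^d$, with its
Euclidean distance $|x-y|$, and let $\varphi:E\times\U\to E$ be continuous. We
denote by $P(x,\cdot)$ the law of $\varphi(x,U)$, where $U$ is uniform on $\U$,
and by $\m$ the law of a sequence of independent uniform inputs. A run of the
sampler is a point $\omega=(x,\bu)$ of the compact space
$\Omega=E\times\U^{\N}$. We write
\[
U_k(\omega)=u_k,\qquad X_0(\omega)=x,\qquad
X_k(\omega)=\varphi(X_{k-1}(\omega),u_k)=:\varphi_k(x,\bu).
\]
The shift of runs is the continuous map
$S(x,u_1,u_2,\dots)=(\varphi(x,u_1),u_2,u_3,\dots)$. As in Pag\`es and Panloup
\cite{PP}, we work with the occupation measures of the shifted paths:
\[
\nu_n(\omega)=\frac1n\sum_{k=0}^{n-1}\delta_{S^k\omega},\qquad
\nu_n(\omega,G)=\int G\,\dd\nu_n(\omega).
\]
Their intended limit is $\Ppi:=\pi\otimes\m$, the law of the stationary chain
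together with its inputs. We say that the sampler is \emph{CUD-consistent} if
$\nu_n(x,\bu)$ converges weakly to $\Ppi$ for every $x\in E$ and every CUD
sequence $\bu$. Ordinary averages correspond to $G=f(X_0)$.

A sequence is CUD exactly when the occupation measures of its shifts converge to
$\m$. Hence, if $\bu$ is CUD and $(y_n)$ is any sequence in $E$,
\begin{equation}\label{limits}
\text{every weak limit point of $\nu_n(y_n,\bu)$ belongs to }\Sol,
\end{equation}
where $\Sol$ is the set of $S$-invariant probabilities on $\Omega$ whose second
marginal is $\m$. We call the elements $\rho$ of $\Sol$ \emph{stationary
solutions} and denote by $\rho_0$ the law of $X_0$ under $\rho$. Since $\m$ is
ergodic, almost every ergodic component of a stationary solution is a stationary
solution. The difficulty is that, under $\rho$, the state may depend on the
future inputs. No mixing property of $P$ excludes this.

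Section~\ref{sec:results} contains the general results, and
Section~\ref{sec:appl} their consequences for the Gibbs sampler and the Langevin
algorithm. The general results are proved in Section~\ref{sec:proofs}. We end
with an explicit example in Section~\ref{sec:example}.

\section{General results}\label{sec:results}

\subsection{Characterization of consistency}

Throughout the paper, $D$ denotes differentiation with respect to $x$. We use
three assumptions, which bear on the regularity of the update, on the transition
kernel and on the Jacobian, respectively.

\medskip\noindent
$\mathbf{(A_0)}$: $\varphi$ is $\mathcal{C}^\infty$ in $x$, and $\varphi$ and
all its derivatives in $x$ are continuous on $E\times\U$.

\smallskip\noindent
$\mathbf{(A_1)}$: There exist $c_0,C_0>0$ and $r_0\ge1$ such that, for every
$x\in E$,
\[
P(x,\dd y)\le C_0\,\dd y\qquad\text{and}\qquad P^{r_0}(x,\dd y)\ge c_0\,\dd y.
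\]
$\mathbf{(A_2)}$: Either $d=1$, or $\log|\det D\varphi|$ is Lebesgue integrable
on $E\times\U$.

\begin{remark}
By Doeblin's theorem, $\mathbf{(A_1)}$ implies that the chain is uniformly
ergodic. Its invariant distribution satisfies
$c_0\,\dd y\le\pi(\dd y)\le C_0\,\dd y$, and $\Ppi$ is an ergodic element of
$\Sol$. Assumption $\mathbf{(A_2)}$ allows critical points. It holds, for
instance, when $\varphi$ is real-analytic in a neighbourhood of $E\times\U$ and
its Jacobian is not identically zero.
\end{remark}

Set $A_n(x,\bu)=D\varphi_n(x,\bu)$ and $K=\max(1,\sup\|D\varphi\|)$. The
Lipschitz constant of $\varphi_n(\cdot,\bu)$ is
$L_n(\bu)=\sup_x\|A_n(x,\bu)\|$. By subadditivity, we can define
\[
\Lambda=\lim_{n\to+\infty}\frac1n\int\log L_n\,\dd\m,\qquad
\lambda=\lim_{n\to+\infty}\frac1n\int\log\|A_n\|\,\dd\Ppi,
\]
and $-\infty\le\lambda\le\Lambda\le\log K$. The number $\lambda$ is the top
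Lyapunov exponent of the sampler. Our first main result is the following.

\begin{theorem}\label{th1}
Assume $\mathbf{(A_0)}$, $\mathbf{(A_1)}$ and $\mathbf{(A_2)}$. The following
assertions are equivalent.
\begin{itemize}
\item[(i)] The sampler is CUD-consistent.
\item[(ii)] $\Ppi$ is the only stationary solution.
\item[(iii)] For $\m$-a.e.\ $\bu$ and every continuous $G:\Omega\to\R$,
\[
\sup_{x\in E}|\nu_n((x,\bu),G)-\Ppi(G)|\longrightarrow0.
\]
\item[(iv)] $\Lambda\le0$.
\end{itemize}
\end{theorem}

\begin{remark}
Contraction on average, in the sense that $\int\log L_q\,\dd\m<0$ for some $q$,
is the condition $\Lambda<0$. Thus, apart from the borderline case $\Lambda=0$,
a contraction assumption like that of \cite{CDO} is \emph{necessary}. The
implication (iv)$\Rightarrow$(ii) is the easier one. For invertible maps, it is
closely related to the invariance principle of Ledrappier \cite{Ledrappier} and
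Crauel \cite{Crauel}.
\end{remark}

The main step in the proof of necessity is our second result. It shows that a
chaotic sampler already fails at the level of ordinary averages.

\begin{theorem}\label{th2}
Assume $\mathbf{(A_0)}$, $\mathbf{(A_1)}$ and $\mathbf{(A_2)}$. If $\lambda>0$,
there exists an ergodic stationary solution $\rho$ such that $\rho_0\ne\pi$.
\end{theorem}

\begin{remark}
Exceptional orbits are classically built by nested intervals for uniformly
expanding maps, and by time reversal for diffeomorphisms. Neither structure is
assumed here. Our method is to bias each input according to the current state,
in such a way that the bias averages to zero given the previous inputs. The
inputs then remain exactly independent and uniform. The bias has a persistent
effect on the states because, when $\lambda>0$, the state cannot be recovered
from the inputs.
\end{remark}

\subsection{Sequences leading to a wrong limit}

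The next proposition turns stationary solutions into CUD sequences. In its
second part, we use the following additional assumption.

\medskip\noindent
$\mathbf{(A_3)}$: There exists $u^*\in\U$ such that $\varphi(\cdot,u^*)$ is
constant.

\begin{prop}\label{prop:real}
Assume $\mathbf{(A_0)}$ and $\mathbf{(A_1)}$, and let $\rho\in\Sol$ be ergodic.
\begin{itemize}
\item[(a)] For $\m$-a.e.\ $\bu$ and every $x\in E$, there is a CUD sequence
$\bu'$, which agrees with $\bu$ after the first $r_0$ terms, such that
$\nu_n(x,\bu')$ converges weakly to $\rho$.
\item[(b)] Under $\mathbf{(A_3)}$, there is a CUD sequence $\bu$ with values in
$(0,1)^s$ such that $\nu_n(x,\bu)$ converges weakly to $\rho$ for every
$x\in E$.
\end{itemize}
\end{prop}

\begin{remark}
By (a), when $\Lambda>0$, consistency cannot be restored by adding to the CUD
property any asymptotic law of independent sequences, such as the law of the
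iterated logarithm. On the other hand, we make no claim about a particular
generator. Let us also stress that our assumptions exclude unbounded state
spaces and accept--reject steps.
\end{remark}

\section{Application to the Gibbs sampler and the Langevin algorithm}
\label{sec:appl}

\subsection{Application to the Gibbs sampler}\label{sec:gibbs}

Let $p$ be a positive $\mathcal{C}^\infty$ probability density on $[0,1]^s$,
$s\ge2$. A sweep of the Gibbs sampler with input $u=(u^1,\dots,u^s)$ replaces,
successively for $i=1,\dots,s$, the $i$th coordinate by the $u^i$-quantile of
its conditional law given the other coordinates. The result does not depend on
the old value of the first coordinate. We therefore take the last $d=s-1$
coordinates as the state.

Assumption $\mathbf{(A_0)}$ follows from the implicit function theorem. The
conditional densities are bounded above and below, so that $\mathbf{(A_1)}$
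holds with $r_0=1$. Assumption $\mathbf{(A_3)}$ holds with $u^*=0$. Moreover, the
input of a sweep is a continuous function of the vectors before and after the
sweep. Hence, CUD-consistency simply means that blocks of successive vectors
have the correct limiting distribution.

Under $\mathbf{(A_2)}$, Theorem~\ref{th1} and Proposition~\ref{prop:real}(b)
give an alternative. If $\Lambda\le0$, all CUD sequences succeed from all
starting points. If $\Lambda>0$, one CUD sequence fails from all starting
points. In dimension two, this alternative needs no assumption on the Jacobian
and can be read on ordinary averages. Let $(a_k,b_k)$ denote the vector after $k$
sweeps, so that $(a_k,b_{k-1})$ is the vector in the middle of the $k$th sweep.

\begin{theorem}\label{th3}
Let $p$ be any positive $\mathcal{C}^\infty$ probability density on $[0,1]^2$.
\begin{itemize}
\item[(a)] If $\Lambda\le0$, then, for every CUD sequence and every starting
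point, the empirical distributions of $(a_k,b_k)$ and of $(a_k,b_{k-1})$ both
converge to $p$.
\item[(b)] If $\Lambda>0$, there exist a CUD sequence in $(0,1)^2$ and a
probability $\mu\ne p$ such that one of these two empirical distributions
converges to $\mu$ from every starting point. If $\lambda>0$, this holds for
$(a_k,b_k)$, and the second marginals of $\mu$ and $p$ can be taken different.
\end{itemize}
\end{theorem}

\begin{proof}
The pairs $(a_1,b_0)$ and $(a_1,b_1)$ are continuous functions on $\Omega$, and
both have density $p$ under $\Ppi$. Thus, (a) follows from Theorem~\ref{th1}. If
$\lambda>0$, (b) follows from Theorem~\ref{th2} and
Proposition~\ref{prop:real}(b).

Assume that $\lambda\le0<\Lambda$. Let $\Phi_1(a,b)$ and $\Phi_2(a,b)$ be the
conditional distribution functions of $a$ given $b$ and of $b$ given $a$. By
implicit differentiation,
\begin{equation}\label{gibbsder}
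\log|A_1|=\log\Bigl|\frac{\partial_b\Phi_1}{\partial_a\Phi_1}\Bigr|(a_1,b_0)
+\log\Bigl|\frac{\partial_a\Phi_2}{\partial_b\Phi_2}\Bigr|(a_1,b_1),
\end{equation}
where both terms are bounded above. Since $d=1$, the integral of
(\ref{gibbsder}) under $\Ppi$ is $\lambda\le0$. By Lemma~\ref{lem:max} below and
the ergodic decomposition, its integral under some ergodic $\rho\in\Sol$ is
positive. Therefore, one of the two pairs does not have density $p$ under
$\rho$, and we conclude by Proposition~\ref{prop:real}(b).
\end{proof}

\subsection{Application to the Langevin algorithm}

Let $V$ be a non-constant $\mathcal{C}^\infty$ function on the torus, and
consider
\[
\varphi(x,u)=x-\gamma\nabla V(x)+\xi(u),\qquad 0<\gamma<1/\sup\|D^2V\|.
\]
Here, $\xi(u)$ is the $\mathcal{N}(0,2\gamma I_d)$ increment, reduced modulo $1$
and generated by inversion in each coordinate. Assumptions
$\mathbf{(A_0)}$--$\mathbf{(A_2)}$ hold. In this case, the classical time
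reversal for random diffeomorphisms (see Arnold \cite{Arnold}) identifies a
wrong limit: it is the Gibbs distribution with the opposite sign.

\begin{prop}
For every starting point, there is a CUD sequence for which the empirical
distribution of the states converges to a probability $\pi_\gamma^-$ depending
only on $\gamma$ and $V$. As $\gamma\to0$, $\pi_\gamma^-$ converges to the
probability proportional to $\mathrm{e}^{V}\dd x$, whereas the invariant
distribution converges to the probability proportional to
$\mathrm{e}^{-V}\dd x$. In particular, $\Lambda>0$ for all small $\gamma$.
\end{prop}

\begin{proof}
The map $\Theta=\mathrm{id}-\gamma\nabla V$ is a diffeomorphism of the torus.
With independent uniform inputs, the chain
$Y_k=\Theta^{-1}(Y_{k-1}-\xi(U'_k))$ has a positive continuous transition
density. Let $\pi^-_\gamma$ be its invariant distribution and consider its
two-sided stationary version. The variables $X_k=Y_{-k}$ and $U_k=U'_{1-k}$
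satisfy (\ref{rec}). They define an ergodic stationary solution with marginal
$\pi_\gamma^-$, to which we apply Proposition~\ref{prop:real}(a).

For smooth $f$, Taylor's formula gives, uniformly in $y$,
\[
\E[f(Y_1)\mid Y_0=y]-f(y)=\gamma(\Delta f+\nabla V\cdot\nabla f)(y)+o(\gamma).
\]
Every limit point $\mu$ of $\pi_\gamma^-$ therefore satisfies
$\mu(\Delta f+\nabla V\cdot\nabla f)=0$ for all smooth $f$. By ellipticity,
$\mu$ is proportional to $\mathrm{e}^V\dd x$. The same argument applies to the
original chain, with $-V$ in place of $V$. The last assertion follows from
Theorem~\ref{th1}.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec:proofs}

We first establish five lemmas. Lemmas~\ref{lem:dev} and~\ref{lem:max} are used
for Theorem~\ref{th1}, and the other three for Theorem~\ref{th2}.
Lemma~\ref{lem:stab} shows that expansion survives a small bias of the inputs.
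Lemma~\ref{lem:vol} shows that few expanding orbits can follow a given sequence
of points. Lemma~\ref{lem:sep} provides the test function whose average will be
wrong. Assumptions $\mathbf{(A_0)}$ and $\mathbf{(A_1)}$ are in force, and we
set
\[
\mathcal{F}_k=\sigma(U_1,\dots,U_k),\qquad
\mathcal{G}_k=\sigma(X_0,U_1,\dots,U_k).
\]

\subsection{Preliminary lemmas}

The first lemma relies on the comparison of a functional of the shifted path
with its conditional expectations (cf.\ \cite[Lemma~2]{PP}).

\begin{lemma}\label{lem:dev}
Let $G$ be a continuous function of $(x,u_1,\dots,u_q)$ and let $\eta>0$. There
exist $c,C>0$ such that, for every $x\in E$ and $n\ge1$,
\[
\m\bigl\{\bu:\ |\nu_n((x,\bu),G)-\Ppi(G)|>\eta\bigr\}\le C\mathrm{e}^{-cn}.
\]
\end{lemma}

\begin{proof}
Set $g(x)=\int G(x,\bu)\,\m(\dd\bu)$, so that $\pi(g)=\Ppi(G)$. Choose $i$ such
that $\|P^ig-\pi(g)\|_\infty\le\eta/2$. Under $\delta_x\otimes\m$, for $k\ge i$,
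\[
G\circ S^k=P^ig(X_{k-i})+\sum_{j=1-i}^{q}
\bigl(\E[G\circ S^k\mid\mathcal{F}_{k+j}]
-\E[G\circ S^k\mid\mathcal{F}_{k+j-1}]\bigr).
\]
For each fixed $j$, the terms indexed by $k$ are martingale differences bounded
by $2\|G\|_\infty$. It remains to apply the Azuma--Hoeffding inequality to each
of these $i+q$ martingales.
\end{proof}

The next lemma is a standard variational principle (see Cao \cite{Cao}). Its
proof is short in our setting.

\begin{lemma}\label{lem:max}
There exists $\rho\in\Sol$ such that
$q^{-1}\int\log\|A_q\|\,\dd\rho\ge\Lambda$ for every $q\ge1$.
\end{lemma}

\begin{proof}
By the ergodic theorems of Birkhoff and Kingman, there is a CUD sequence $\bu$
such that $n^{-1}\log L_n(\bu)\to\Lambda$. Choose $y_n$ such that
$\|A_n(y_n,\bu)\|=L_n(\bu)$, and let $\rho$ be a limit point of
$\nu_n(y_n,\bu)$. By (\ref{limits}), $\rho\in\Sol$. Cutting the product $A_n$
into blocks of length $q$ and averaging over the $q$ possible offsets, we obtain
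\[
\log\|A_n\|\le\frac1q\sum_{k=0}^{n-q}\log\|A_q\circ S^k\|+2q\log K.
\]
For $M>0$, the function $\max(\log\|A_q\|,-M)$ is continuous on $\Omega$. Hence,
its integral under $\rho$ is at least $q\Lambda$. We then let $M\to+\infty$.
\end{proof}

For $\varepsilon\in(0,1)$, we say that a probability $\Q$ on $\Omega$ is an
\emph{$\varepsilon$-perturbation} if $X_0$ has law $\pi$ and if, for every
$k\ge0$, the conditional law of $U_{k+1}$ given $\mathcal{G}_k$ has a density
with values in $[1-\varepsilon,1+\varepsilon]$. In this case,
\begin{equation}\label{dom}
\Q\le\mathrm{e}^{\varepsilon n}\,\Ppi\ \text{ on }\mathcal{G}_n
\qquad\text{and}\qquad\Q(X_n\in\dd y)\le2C_0\,\dd y\qquad\forall n\ge0.
\end{equation}
The first two steps of the following proof use the method of Furstenberg and
Kifer \cite{FK} (see also Kifer \cite[Chapter~III]{Kifer}).

\begin{lemma}\label{lem:stab}
Assume $\mathbf{(A_2)}$ and $\lambda>0$, and set $p_0=\lambda/(4\log K)$. There
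exists $\varepsilon_0\in(0,1)$ such that every $\varepsilon_0$-perturbation $\Q$
satisfies
\[
\liminf_{n\to+\infty}\Q\bigl(\|A_n\|\ge\mathrm{e}^{\lambda n/2}\bigr)\ge p_0.
\]
\end{lemma}

\begin{proof}
The function
\[
\ell(x)=\int_\U\bigl(\log K+\log^+\|D\varphi(x,u)^{-1}\|\bigr)\,\dd u
\]
is Lebesgue integrable. If $d\ge2$, this follows from $\mathbf{(A_2)}$ and from
$\|A^{-1}\|\le\|A\|^{d-1}/|\det A|$. If $d=1$, it follows from the finiteness of
$\lambda=\int\log|A_1|\,\dd\Ppi$ and from $\pi\ge c_0\,\dd x$.

For a Borel map $B:E\times\U\to\mathrm{GL}_e(\R)$, set
$B_n=B(X_{n-1},U_n)\cdots B(X_0,U_1)$. Consider the class of such maps, with
$1\le e\le d$, for which, $\Ppi$-a.s.,
\begin{equation}\label{class}
\|B_n\|\le\|A_n\|\ \ \forall n\ge1,\qquad
\|B_1^{-1}\|\le\|A_1^{-1}\|,\qquad
\frac1n\log\|B_n\|\longrightarrow\lambda.
\end{equation}
This class contains $D\varphi$, modified on a null set. We fix an element $B$
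for which $e$ is minimal.

\smallskip
\emph{Step 1.} We show that, for a.e.\ $x$, the linear space
\[
H_x=\Bigl\{v\in\R^e:\ \limsup_n\frac1n\log|B_n(x,\bu)v|<\lambda
\ \text{ for $\m$-a.e.\ }\bu\Bigr\}
\]
is $\{0\}$. The set $\{(x,v):v\in H_x\}$ is Borel, so $H_x$ depends measurably
on $x$ outside a null set. Fubini's theorem, applied to a basis of $H_x$, gives
$B(x,u)H_x\subset H_{\varphi(x,u)}$ for a.e.\ $u$. By the ergodicity of $\Ppi$,
the dimension of $H_x$ is a.e.\ equal to a constant $e'$.

Suppose that $e'\ge1$. In measurable orthonormal frames adapted to $H_x$, the
matrix $B$ is block triangular. The diagonal block acting on $H_x$ has top
exponent less than $\lambda$, since this is true of the growth rate of each
vector of a basis. In particular, $e'<e$. Let $B^{(t)}$ be obtained by
multiplying the off-diagonal block by $t\in[0,1]$. For $t>0$, it is conjugate to
$B$ by a constant matrix. By subadditivity,
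\[
\lambda\le\frac1q\int\log\|B^{(t)}_q\|\,\dd\Ppi\qquad\forall q\ge1.
\]
The integrands are uniformly bounded above, so Fatou's lemma extends this
inequality to $t=0$. Hence, one of the diagonal blocks has top exponent at least
$\lambda$, and it must be the second one. Its products and its inverse are
diagonal blocks of $B_n$ and $B_1^{-1}$. It therefore satisfies (\ref{class}),
which contradicts the minimality of $e$.

\smallskip
\emph{Step 2.} Let $\mathbf{P}$ be the projective space of $\R^e$, whose points
we represent by unit vectors. Let $\widehat P$ be the Markov kernel on
$E\times\mathbf{P}$ given by $(x,v)\mapsto(\varphi(x,U),B(x,U)v)$, and set
\[
\chi(x,v)=\int_\U\log|B(x,u)v|\,\dd u.
\]
For a.e.\ $x$, the function $\chi(x,\cdot)$ is continuous and bounded by
$\ell(x)$. We claim that $\kappa(\chi)\ge\lambda$ for every
$\widehat P$-invariant probability $\kappa$.

The first marginal of $\kappa$ is $\pi$. By Birkhoff's theorem,
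$n^{-1}\log|B_n(x,\bu)v|$ converges $\kappa\otimes\m$-a.s.\ to an invariant
variable with mean $\kappa(\chi)$. For a stationary Markov chain driven by
independent inputs, an invariant variable is a.s.\ a function of the initial
state. The limit is thus a function of $(x,v)$. Wherever it is less than
$\lambda$, we have $v\in H_x$. The claim follows from Step~1.

\smallskip
\emph{Step 3.} Since $\|A_n\|\le K^n$, we have
\[
\frac1n\E_\Q\log\|A_n\|\le\frac\lambda2
+\Q\bigl(\|A_n\|\ge\mathrm{e}^{\lambda n/2}\bigr)\log K.
\]
If the lemma were false, there would therefore exist $\varepsilon_j\to0$,
$\varepsilon_j$-perturbations $\Q_j$ and $n_j\to+\infty$ such that
$n_j^{-1}\E_{\Q_j}\log\|A_{n_j}\|\le3\lambda/4$. Fix a unit vector $v_0$. Let
$\kappa_j$ be the average, over $0\le k<n_j$, of the laws of
$(X_k,B_kv_0)\in E\times\mathbf{P}$ under $\Q_j$. We may assume that $\kappa_j$
converges weakly to some $\kappa$.

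By (\ref{dom}), the first marginals of $\kappa_j$ and $\kappa$ are bounded by
$2C_0\,\dd x$. Since continuous functions are dense in
$L^1(\dd x;\mathcal{C}(\mathbf{P}))$, we have $\kappa_j(g)\to\kappa(g)$ for every
$g$ in this space. This applies to $\chi$, and to $\widehat Pg$ when $g$ is
continuous. For such a $g$,
\[
|\kappa_j(\widehat Pg)-\kappa_j(g)|\le(\varepsilon_j+2/n_j)\|g\|_\infty,
\]
so that $\kappa$ is $\widehat P$-invariant. Finally,
\[
\frac1{n_j}\E_{\Q_j}\log\|A_{n_j}\|\ge\frac1{n_j}\E_{\Q_j}\log|B_{n_j}v_0|
\ge\kappa_j(\chi)-2C_0\varepsilon_j\int_E\ell(x)\,\dd x.
\]
The right-hand side tends to $\kappa(\chi)\ge\lambda$, a contradiction.
\end{proof}

The next lemma is a variant of Yomdin's bound on local volume growth
\cite{Yomdin}, in the integrated form used by Kozlovski \cite{Kozlovski} (see
also Burguet \cite{Burguet}). We need it for sequences of maps and for orbits
which are only close on average, so we give a complete proof.

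\begin{lemma}\label{lem:vol}
For every $\beta>0$, there exist $\eta,C>0$ such that, for all $n\ge1$,
$\bu\in\U^\N$ and $z_1,\dots,z_n\in E$,
\[
\int_{T}\|A_n(x,\bu)\|\,\dd x\le C\mathrm{e}^{\beta n},\qquad\text{where }
T=\Bigl\{x\in E:\ \sum_{k=1}^n|\varphi_k(x,\bu)-z_k|\le\eta n\Bigr\}.
\]
\end{lemma}

\begin{proof}
Fix integers $r\ge2$ and $q\ge1$. The constants $C_r$ below depend only on $r$
and $d$. By $\mathbf{(A_0)}$, we can choose $\delta>0$ such that
$K^q\delta\le1/4$ and
\[
\delta^{j-1}\sup_\Omega\|D^j\varphi_q\|\le K^q,\qquad1\le j\le r.
\]
A curve $\sigma:[0,1]\to E$ is said to be \emph{small} if
$\|\sigma^{(j)}\|_\infty\le\delta$ for $1\le j\le r$. A \emph{piece} of a curve
is its restriction to a subinterval, reparametrized affinely by $[0,1]$. If the
subinterval has length $t$, this multiplies the $j$th derivative by $t^j$.

Let $\sigma$ be small, let $\mathbf{v}\in\U^\N$ and set
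$\theta=\varphi_q(\sigma(\cdot),\mathbf{v})$. By the Fa\`a di Bruno formula,
$\|\theta^{(j)}\|_\infty\le C_rK^q\delta$ for $1\le j\le r$. We claim that:
\begin{itemize}
\item[(a)] $[0,1]$ is covered by at most $C_rK^q$ intervals which give small
pieces of $\theta$;
\item[(b)] for every $z\in E$, the set $\{t:|\theta(t)-z|\le\delta\}$ is covered
by at most $C_rK^{q/r}$ such intervals.
\end{itemize}
For (a), it suffices to cut $[0,1]$ into equal parts. For (b), we may work in
$\R^d$. Indeed, on the torus, a lift of $\theta$ has length at most $1/4$ and
comes within $\delta$ of at most one lift of $z$. Cut $[0,1]$ into
$\lceil(C_rK^q)^{1/r}\rceil$ equal parts. Each resulting piece $\vartheta$
satisfies $\|\vartheta^{(r)}\|_\infty\le\delta$. Let $R$ be the Taylor polynomial
of order $r-1$ of $\vartheta-z$ at $0$. The derivatives of orders $0,\dots,r$ of
$\vartheta-z-R$ are bounded by $\delta$. Consequently,
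\[
\{|\vartheta-z|\le\delta\}\subset\{|R|^2\le4\delta^2\},
\]
and the latter set is a union of at most $2r$ intervals. After
reparametrization of one of them, $R$ becomes a polynomial of degree less than
$r$ which is bounded by $2\delta$ on $[0,1]$. By equivalence of norms, its
derivatives are bounded by $C_r\delta$, and so are those of the corresponding
piece of $\vartheta$. A last subdivision into $\lceil C_r\rceil$ equal parts
proves (b).

We now choose $r$ such that $K^{1/r}\le\mathrm{e}^{\beta/4}$, then $q$ such that
the constant in (a) and (b) satisfies $C_r\le\mathrm{e}^{\beta q/4}$, and then
$\delta$ as above. The numbers of intervals in (a) and (b) are at most
$K^q\mathrm{e}^{\beta q/2}$ and $\mathrm{e}^{\beta q/2}$, respectively. Let
$N=\lfloor n/q\rfloor$. For $x\in T$, the set
\[
J(x)=\{1\le i\le N:\ |\varphi_{iq}(x,\bu)-z_{iq}|>\delta\}
\]
has at most $\eta n/\delta$ elements.

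Let $I$ be a unit segment crossing $E$ in the direction of a coordinate vector
$\mathbf{e}$. Cut it into $\lceil1/\delta\rceil$ small pieces and fix a set $J$.
For $i=1,\dots,N$, apply (a) to all the current pieces if $i\in J$, and apply (b)
with $z=z_{iq}$ otherwise. This covers $\{x\in I\cap T:J(x)=J\}$ by at most
$\lceil1/\delta\rceil\mathrm{e}^{\beta n/2}K^{q|J|}$ intervals. Each of them is
mapped by $\varphi_{qN}(\cdot,\bu)$ to a small curve, so the integral of
$|A_{qN}\mathbf{e}|$ over it is at most $\delta$. It follows that
\[
\int_{I\cap T}|A_n(x,\bu)\mathbf{e}|\,\dd x
\le2K^q\mathrm{e}^{\beta n/2}\sum_{j\le\eta n/\delta}\binom nj K^{qj}.
\]
If $\eta$ is small enough, the last sum is at most $\mathrm{e}^{\beta n/2}$ for
every $n$. We conclude by integrating over the parallel segments and summing
over the $d$ coordinate vectors.
\end{proof}

For a continuous function $F$ on $E$ and for $x,y\in E$, we set
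\[
h_x(u)=F(\varphi(x,u))-PF(x),\qquad
W(x,y)=\int_\U|\varphi(x,u)-\varphi(y,u)|\,\dd u.
\]
Note that $\int_\U h_x(u)\,\dd u=0$. We denote by $\|\cdot\|_2$ the norm of
$L^2(\U)$.

\begin{lemma}\label{lem:sep}
For every $\alpha>0$, there exist a continuous function $F$ with
$\|F\|_\infty\le1/4$ and a constant $M$ such that
\[
W(x,y)\le\alpha+M\|h_x-h_y\|_2^2\qquad\forall x,y\in E.
\]
\end{lemma}

\begin{proof}
By compactness and scaling, it suffices to find $F$ such that $h_x\ne h_y$ for
every $(x,y)$ in the compact set $\{W\ge\alpha\}$. Fix such a pair and let
$N=2d+1$. The set $\{u:\varphi(x,u)\ne\varphi(y,u)\}$ has positive measure, and
$P(x,\cdot)$ and $P(y,\cdot)$ have no atoms. We can thus choose successively
$w_0,\dots,w_N\in\U$ such that the $2N+2$ points $\varphi(x,w_i)$,
$\varphi(y,w_i)$ are distinct. For $\zeta=(x',y')\in E^2$, let
$\mathcal{R}_\zeta F\in\R^N$ be the vector with coordinates
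\[
\bigl[F(\varphi(x',w_i))-F(\varphi(y',w_i))\bigr]
-\bigl[F(\varphi(x',w_0))-F(\varphi(y',w_0))\bigr],\qquad1\le i\le N.
\]
If $h_{x'}=h_{y'}$, then $\mathcal{R}_\zeta F=0$. When $\zeta=(x,y)$, the linear
map $\mathcal{R}_\zeta$ sends some $N$-dimensional space of Lipschitz functions
onto $\R^N$. This remains true for $\zeta$ in a compact neighbourhood $O$ of
$(x,y)$.

Cover $\{W\ge\alpha\}$ by finitely many such neighbourhoods. Let $\mathcal{V}$
be the sum of the corresponding spaces, equipped with a Euclidean norm. On each
$O$, the maps $\mathcal{R}_\zeta:\mathcal{V}\to\R^N$ are uniformly surjective
and depend on $\zeta$ in a Lipschitz way. For small $t>0$, cover $O$ by at most
$Ct^{-2d}$ balls of radius $t$ centred in $O$. If $F$ is in the unit ball of
$\mathcal{V}$ and $\mathcal{R}_\zeta F=0$ for some $\zeta\in O$, then
$|\mathcal{R}_{\zeta_0}F|\le Ct$ for one of the centres $\zeta_0$. The set of
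such $F$ has volume at most $C't^{N-2d}=C't$, and is therefore negligible.
Almost every $F$ in the unit ball of $\mathcal{V}$ has the required property.
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}

For every $x$, the image of $\U^{r_0}$ under $\varphi_{r_0}(x,\cdot)$ is compact
and, by $\mathbf{(A_1)}$, has full Lebesgue measure. It is thus equal to $E$.
Call $\omega$ \emph{generic} if $\nu_n(\omega)$ converges weakly to $\rho$. By
Birkhoff's theorem, $\rho$-a.e.\ point is generic. The input sequence of a
generic point is CUD, since the second marginal of $\rho$ is $\m$.

(a) For $\m$-a.e.\ $\bu$, there exists $y$ such that
$(y,u_{r_0+1},u_{r_0+2},\dots)$ is generic. We replace the first $r_0$ inputs by
inputs which lead from $x$ to $y$.

(b) Let $(y,v_1,v_2,\dots)$ be generic, and let $\mathbf{w}\in\U^{r_0}$ lead from
the constant value of $\varphi(\cdot,u^*)$ to $y$. For $j\ge1$, consider the word
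$(u^*,\mathbf{w},v_1,\dots,v_j)$. By uniform continuity, we can move its letters
into $(0,1)^s$, each by less than $1/j$, so that all the states visited along the
word move by less than $1/j$, whatever the initial state. Let $\bu$ be the
concatenation of these modified words.

Let $G$ be a continuous function of finitely many coordinates. For every $x$, the
sum of $G(S^k(x,\bu))$ over the times $k$ of the $j$th word is
$j\rho(G)+o(j)$. The length of this word is negligible compared with the total
length of the preceding ones. Hence, $\nu_n((x,\bu),G)\to\rho(G)$, and
$(x,\bu)$ is generic. \qed

\subsection{Proof of Theorem \ref{th2}}

We first fix the constants. Let $p_0$ and $\varepsilon_0$ be given by
Lemma~\ref{lem:stab}, and set $\varepsilon=\min(\varepsilon_0,\lambda/8)$. Let
$\eta$ be given by Lemma~\ref{lem:vol} with $\beta=\lambda/8$. Let $F$ and $M$ be
given by Lemma~\ref{lem:sep} with $\alpha=p_0\eta/8$.

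\smallskip
\emph{Step 1: a bias which leaves the law of the inputs unchanged.} We define a
probability $\Q$ on $\Omega$ recursively. The law of $X_0$ is $\pi$. Suppose that
$\Q$ has been defined on $\mathcal{G}_k$. Let $\mu_k$ be the conditional law of
$X_k$ given $\mathcal{F}_k$ under $\Q$, and set
\[
\bar h_k(u)=\int_Eh_x(u)\,\mu_k(\dd x).
\]
Given $\mathcal{G}_k$, we let $U_{k+1}$ have the density
\begin{equation}\label{bias}
u\longmapsto1+\varepsilon\bigl(h_{X_k}(u)-\bar h_k(u)\bigr).
\end{equation}
The functions $h_x$ have mean zero and are bounded by $1/2$. Thus,
(\ref{bias}) is a probability density and, by the Ionescu-Tulcea theorem, we
obtain an $\varepsilon$-perturbation $\Q$.

The conditional expectation of (\ref{bias}) given $\mathcal{F}_k$ is identically
$1$. Therefore,
\begin{equation}\label{iid}
\text{the sequence $(U_k)_{k\ge1}$ has law $\m$ under $\Q$.}
\end{equation}
On the other hand, setting $v_k=\E_\Q\|h_{X_k}-\bar h_k\|_2^2$, we have
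\begin{equation}\label{gain}
\E_\Q[F(X_{k+1})-PF(X_k)]
=\varepsilon\,\E_\Q\int_\U h_{X_k}(u)\bigl(h_{X_k}(u)-\bar h_k(u)\bigr)\,\dd u
=\varepsilon v_k.
\end{equation}

\emph{Step 2: the bias does not fade.} We prove that
\begin{equation}\label{persist}
\liminf_{n\to+\infty}\frac1n\sum_{k=0}^{n-1}v_k>0.
\end{equation}
Let $Y_k$ be an $\mathcal{F}_k$-measurable point of $E$ which minimizes the
continuous function $y\mapsto\|h_y-\bar h_k\|_2$. Then
$\|h_{X_k}-h_{Y_k}\|_2\le2\|h_{X_k}-\bar h_k\|_2$. Set
$Z_{k+1}=\varphi(Y_k,U_{k+1})$. Each $Z_k$ is a Borel function of the inputs
alone. Since the density (\ref{bias}) is at most $2$, Lemma~\ref{lem:sep} yields
\begin{equation}\label{track}
\E_\Q|X_{k+1}-Z_{k+1}|\le2\,\E_\Q W(X_k,Y_k)\le2\alpha+8Mv_k.
\end{equation}
Consider the event
\[
\Gamma_n=\Bigl\{\sum_{k=1}^n|X_k-Z_k|\le\eta n\Bigr\}
\cap\bigl\{\|A_n\|\ge\mathrm{e}^{\lambda n/2}\bigr\}\in\mathcal{G}_n.
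\]
Suppose that the averages in (\ref{persist}) tend to $0$ along a subsequence. By
(\ref{track}) and the Markov inequality, the first event in the definition of
$\Gamma_n$ fails with $\Q$-probability at most
$2\alpha/\eta+o(1)=p_0/4+o(1)$ along this subsequence. Lemma~\ref{lem:stab} then
gives $\Q(\Gamma_n)\ge p_0/2$ for infinitely many $n$.

Under $\Ppi$, the variable $X_0$ is independent of the inputs, hence of
$(Z_k)$, and its density is at most $C_0$. We apply Lemma~\ref{lem:vol} for fixed
inputs, with $z_k=Z_k$, and obtain
$\Ppi(\Gamma_n)\le C_0C\mathrm{e}^{(\beta-\lambda/2)n}$. By (\ref{dom}),
\[
\Q(\Gamma_n)\le C_0C\mathrm{e}^{(\varepsilon+\beta-\lambda/2)n}
\le C_0C\mathrm{e}^{-\lambda n/4}\longrightarrow0.
\]
This contradiction proves (\ref{persist}).

\smallskip
\emph{Step 3: passage to a stationary solution.} Let $\rho$ be a weak limit point
of $n^{-1}\sum_{k<n}\Q\circ S^{-k}$. It is $S$-invariant and, by (\ref{iid}), it
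belongs to $\Sol$. The function $F-PF$ is continuous, and (\ref{gain}) gives
\[
\frac1n\sum_{k=0}^{n-1}\E_\Q[(F-PF)(X_k)]
=\frac\varepsilon n\sum_{k=0}^{n-1}v_k+O(1/n).
\]
We deduce from (\ref{persist}) that $\rho_0(F-PF)>0$. The same inequality holds
for some ergodic component of $\rho$ which belongs to $\Sol$. Since
$\pi(F-PF)=0$, the marginal of this component is not $\pi$. \qed

\subsection{Proof of Theorem \ref{th1}}

By (\ref{limits}), assertion (ii) implies that $\nu_n(y_n,\bu)$ converges to
$\Ppi$ for every CUD sequence $\bu$ and every sequence $(y_n)$. It thus implies
both (i) and (iii).

If (ii) fails, there is an ergodic $\rho\in\Sol$ different from $\Ppi$, and (i)
fails by Proposition~\ref{prop:real}(a). If (iii) holds, then, for every
$\rho\in\Sol$ and every continuous $G$,
\[
\rho(G)=\int\nu_n(\omega,G)\,\rho(\dd\omega)\longrightarrow\Ppi(G)
\]
by dominated convergence. Hence, (i), (ii) and (iii) are equivalent.

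Assume (ii). Lemma~\ref{lem:max} then holds with $\rho=\Ppi$, so that
$\lambda=\Lambda$. By Theorem~\ref{th2}, $\lambda\le0$. This proves (iv).

Finally, assume (iv). It suffices to prove (iii) for each $G$ in a countable
dense family of Lipschitz functions of finitely many coordinates. Fix such a $G$
and $\eta>0$. Let $c$ be given by Lemma~\ref{lem:dev}, and set $\beta=c/(4d)$. Let
$E_n$ be an $\mathrm{e}^{-2\beta n}$-net of $E$ with $O(\mathrm{e}^{cn/2})$
points. By the Borel--Cantelli lemma and Kingman's theorem, for $\m$-a.e.\ $\bu$
and all large $n$,
\[
\max_{y\in E_n}|\nu_n((y,\bu),G)-\Ppi(G)|\le\eta
\qquad\text{and}\qquad
\max_{k\le n}L_k(\bu)\le\mathrm{e}^{\beta n}.
\]
By the second inequality, the orbit of any $x\in E$ stays, up to time $n$, within
$\mathrm{e}^{-\beta n}$ of the orbit of a point of $E_n$. Therefore,
\[
\sup_{x\in E}|\nu_n((x,\bu),G)-\Ppi(G)|
\le\eta+\mathrm{Lip}(G)\,\mathrm{e}^{-\beta n}.
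\]
Letting $n\to+\infty$, and then $\eta\to0$ along a sequence, yields (iii). \qed

\section{An explicit inconsistent Gibbs sampler}\label{sec:example}

We conclude by showing that inconsistency can affect a sampler which performs
very well with independent inputs. Let $N=40$ and consider, on $[0,1]^2$, the
density
\begin{equation}\label{density}
p(a,b)=1+\tfrac14\cos2\pi(Na+b)+\tfrac14\cos2\pi(a+Nb).
\end{equation}
It is symmetric, it has uniform marginals and $1/2\le p\le3/2$. In particular,
the conditional densities are equal to $p$. With independent inputs, each
coordinate update reduces the total variation distance to equilibrium by a factor
of at least $2$.

\begin{prop}
For the Gibbs sampler of Section~\ref{sec:gibbs} with target (\ref{density}),
there exist a CUD sequence in $(0,1)^2$ and a non-uniform probability $\mu$ on
$[0,1]$ such that, from every starting point, $n^{-1}\sum_{k=1}^n\delta_{b_k}$
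converges weakly to $\mu$.
\end{prop}

\begin{proof}
By Theorem~\ref{th3}(b), it suffices to check that $\lambda>0$. Set
\begin{align*}
g(a,b)=\partial_a\int_0^bp(a,t)\,\dd t
={}&\frac N4\bigl[\cos2\pi(Na+b)-\cos2\pi Na\bigr]\\
&+\frac1{4N}\bigl[\cos2\pi(a+Nb)-\cos2\pi a\bigr].
\end{align*}
By (\ref{gibbsder}) and symmetry,
$\lambda=2\iint p\log(|g|/p)\,\dd a\,\dd b$. As a function of $a$, $g$ is a
trigonometric polynomial of degree $N$ with leading coefficient
$(N/8)(\mathrm{e}^{2\pi\mathrm{i}b}-1)$. Jensen's formula gives
\[
\iint\log|g|\,\dd a\,\dd b\ge\log\frac N8
+\int_0^1\log|\mathrm{e}^{2\pi\mathrm{i}b}-1|\,\dd b=\log\frac N8.
\]
Since $|g|\le N$ and $p\le3/2$, it follows that
\[
\frac\lambda2\ge\log N+\frac32\iint\log\frac{|g|}N\,\dd a\,\dd b-\log\frac32
\ge\log\frac{N}{\frac32\cdot8^{3/2}}>\log\frac{40}{34}>0.
\qedhere
\]
\end{proof}

\end{document}
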